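\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}

\title{Supermodularity of Volume Through Monotone Transport\\
and the Exponent in the Bobkov--Madiman--Wang Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use a monotone coupling to prove that
$|A+B+C|+|\conv A|\geq|A+B|+|A+C|$ for nonempty compact sets in
$\R^d$. This settles a conjecture of Fradelizi, Madiman and Zvavitch.
The same coupling determines every linear inequality satisfied by the
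volumes of subset Minkowski sums and of their convex hulls. In
particular, it identifies the closed convex cone generated by the
Lyusternik region of Barthe and Madiman. We also determine how far the
Bobkov--Madiman--Wang conjecture is from being true: the largest $p$ for
which their leave-one-out inequality holds for $|\cdot|^{1/p}$,
conjectured to be $d$ and known to be at least $1$, has order
$\sqrt{d\log d}$.
\end{abstract}

\section{Introduction}

We study the volumes of the Minkowski sums that can be formed from a
finite collection of compact sets. For convex sets these volumes are
sums of mixed volumes, whose nonnegativity gives the supermodularity
inequality
\begin{equation}\label{eq:supermodular}
|A+B+C|+|A|\geq|A+B|+|A+C|.
\end{equation}
For general compact sets \eqref{eq:supermodular} fails, as one sees from
$A=\{0,1\}$ and $B=C=[0,1]$. Fradelizi, Madiman, Marsiglietti and
Zvavitch \cite{FMMZ18} showed that on the line it becomes true once the
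term $|A|$ is replaced by $|\conv A|$. Fradelizi, Madiman and Zvavitch
\cite{FMZ24} conjectured that \eqref{eq:supermodular} holds in every
dimension when $A$ is convex and $B,C$ are compact, and verified this
when $B$ is a zonoid. We prove the conjecture in the stronger form known
on the line.

\begin{thm}\label{thm:four-set}
For every $d\geq1$ and all nonempty compact sets $A,B,C\subset\R^d$,
\[
|A+B+C|+|\conv A|\geq|A+B|+|A+C|.
\]
\end{thm}

More generally, given nonempty compact sets $A_1,\dots,A_m\subset\R^d$,
write $A_S=\sum_{i\in S}A_i$ for $S\subset[m]=\{1,\dots,m\}$. Barthe and
Madiman \cite{BM24} posed the problem of describing the set of all
vectors $(|A_S|)_S$, which they named the Lyusternik region, and proved
that these vectors are fractionally superadditive. We find all linear
constraints on the region, even when the volumes of the convex hulls are
included. Call a family of sets an up-set if it is closed under passing
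to supersets.

\begin{thm}\label{thm:linear}
Let $d,m\geq1$, and let $a_S,b_S$ be real numbers indexed by the
nonempty sets $S\subset[m]$. The inequality
\begin{equation}\label{eq:linear}
\sum_S a_S|A_S|+\sum_S b_S|\conv A_S|\geq0
\end{equation}
holds for all nonempty compact $A_1,\dots,A_m\subset\R^d$ if and only if
\begin{equation}\label{eq:criterion}
\sum_{S\in\mathcal U}a_S+\sum_{S\supset T}b_S\geq0
\end{equation}
for every $T\subset[m]$ with between $1$ and $d$ elements and every
up-set $\mathcal U$, possibly empty, whose members all contain $T$.
\end{thm}

Theorem~\ref{thm:four-set} is one instance. Another is
\begin{equation}\label{eq:path}
|A_1+A_2+A_3|+|A_2+A_3+A_4|\geq|A_1+A_2|+|A_2+A_3|+|A_3+A_4|,
\end{equation}
which does not follow from fractional superadditivity
(Remark~\ref{rem:path}).

The method resembles the transport proofs of four-function
theorems by Madiman, Melbourne and Roberto \cite{MMR25}, which build on
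\cite{GRST21}. There the inputs are coupled by the gradient of a convex
function and several operations are applied to this one coupling.
Monotonicity makes each resulting map injective, so that a global
inequality reduces to a scalar criterion. Our operations are the subset
sums, and we couple the sets by the subdifferentials of their translated
support functions. For polytopes this produces the classical mixed
subdivisions \cite{Bet92,HS95}; see \cite{ADM99} for gradient maps onto
sums of convex bodies. The observation that lets us treat nonconvex sets
is that the density of $A_S$ in each cell increases with $S$. On the
line, this is the cutting and translating argument of Gyarmati, Matolcsi
and Ruzsa \cite{GMR10}, which is also used in \cite{FMMZ18,BM24}.

We then turn to a nonlinear question. By analogy with the entropy power
inequality of Artstein, Ball, Barthe and Naor \cite{ABBN04}, Bobkov,
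Madiman and Wang \cite{BMW11} conjectured that
\begin{equation}\label{eq:bmw}
|A_{[m]}|^{1/p}\geq\frac1{m-1}\sum_{i=1}^m|A_{[m]\setminus\{i\}}|^{1/p}
\end{equation}
holds with $p=d$. For $m=2$ this is the Brunn--Minkowski inequality. The
conjecture is true for convex sets \cite{BMW11} (see \cite{FMMSZ26} for
$L_p$-sums), but it is false for compact sets when $d\geq12$
\cite{FMMZ16}. On the other hand, \eqref{eq:bmw} always holds with $p=1$
\cite{FMMZ18}. Let $p_d$ be the largest $p$ for which \eqref{eq:bmw}
holds for all $m\geq2$ and all nonempty compact subsets of $\R^d$. Its
growth turns out to be far from both $1$ and $d$.

\begin{thm}\label{thm:exponent}
There are absolute constants $c,C>0$ such that, for every $d\geq2$,
\[
c\sqrt{d\log d}\leq p_d\leq C\sqrt{d\log d}.
\]
\end{thm}

The upper bound uses the same sets that show the necessity of
\eqref{eq:criterion}. The lower bound is not a transport argument. It
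uses submodularity under union and intersection, together with the
Pl\"unnecke inequalities of Ruzsa \cite{Ruz89} and Petridis \cite{Pet12}.

Section~\ref{sec:definitions} fixes notation. In
Section~\ref{sec:transport} we construct the coupling, prove that
\eqref{eq:criterion} is sufficient, and deduce
Theorem~\ref{thm:four-set}. Section~\ref{sec:region} proves necessity
and gives the consequences for the Lyusternik region.
Section~\ref{sec:exponent} proves Theorem~\ref{thm:exponent}.

\section{Definitions}\label{sec:definitions}

We write $|A|$ for Lebesgue measure and $\#A$ for cardinality. For any
indexed family of sets, a set used as a subscript denotes the
corresponding Minkowski sum, the empty sum being $\{0\}$. For an integer
$k\geq0$, $kA$ is the sum of $k$ copies of $A$. Recall that
$\conv A_S=\sum_{i\in S}\conv A_i$.

\begin{defn}
The Lyusternik region $\Lambda_d(m)$ is the set of vectors
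$(|A_S|)_{\emptyset\neq S\subset[m]}$, where $A_1,\dots,A_m$ range over
the nonempty compact subsets of $\R^d$.
\end{defn}

\begin{defn}
A function $v$ on the nonempty subsets of $[m]$ is fractionally
superadditive if $v(R)\geq\sum_{S\subset R}\beta_Sv(S)$ whenever
$\beta_S\geq0$ and $\sum_{S\ni i}\beta_S=1$ for every $i\in R$.
\end{defn}

\begin{defn}
For a nonempty compact set $A$ and $\varepsilon>0$, the grid
approximation $A^\varepsilon$ is the union of the cubes
$\varepsilon z+[0,\varepsilon]^d$, $z\in\Z^d$, that meet $A$.
\end{defn}

We have $A_S\subset\sum_{i\in S}A_i^\varepsilon\subset
A_S+[-m\varepsilon,m\varepsilon]^d$, and the same inclusions hold for
the convex hulls. Since $A_S$ and $\conv A_S$ are compact,
\begin{equation}\label{eq:approximation}
\Big|\sum_{i\in S}A_i^\varepsilon\Big|\longrightarrow|A_S|,
\qquad
\Big|\conv\sum_{i\in S}A_i^\varepsilon\Big|\longrightarrow|\conv A_S|
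\qquad(\varepsilon\to0).
\end{equation}

\section{A transport proof of the linear inequalities}
\label{sec:transport}

Let $P_1,\dots,P_m\subset\R^d$ be polytopes and let
$u_1,\dots,u_m\in\R^d$. For $\theta\in\R^d$, let $F_i(\theta)$ be the
face of $P_i$ on which $\langle\theta-u_i,\cdot\rangle$ is maximal. Thus
$F_i$ is the subdifferential of the convex function
$\theta\mapsto\max_{x\in P_i}\langle\theta-u_i,x\rangle$, and the common
parameter $\theta$ couples the polytopes. We need two facts about the
sums $F_S(\theta)=\sum_{i\in S}F_i(\theta)$. The first plays the role of
the injectivity statement in \cite[Lemma~6.1]{MMR25}.

\begin{lem}\label{lem:tiling}
For every nonempty $S\subset[m]$, the sets $F_S(\theta)$,
$\theta\in\R^d$, cover $P_S$. If $\theta\neq\eta$, then
$|F_S(\theta)\cap F_S(\eta)|=0$.
\end{lem}

\begin{proof}
Given $x\in P_S$, minimize $\sum_{i\in S}\langle u_i,x_i\rangle$ subject
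to $x_i\in P_i$ and $\sum_{i\in S}x_i=x$. By linear programming duality,
there is a multiplier $\theta\in\R^d$ such that a minimizer also
minimizes $\sum_{i\in S}\langle u_i-\theta,x_i\rangle$ over all of
$\prod_{i\in S}P_i$. Then $x_i\in F_i(\theta)$ for each $i\in S$, so
$x\in F_S(\theta)$.

If $x_i\in F_i(\theta)$ and $y_i\in F_i(\eta)$, then
$\langle\theta-u_i,x_i-y_i\rangle\geq0\geq\langle\eta-u_i,x_i-y_i\rangle$.
Subtracting and summing over $S$ gives the monotonicity relation
\[
\langle\theta-\eta,x-y\rangle\geq0
\qquad\text{for }x\in F_S(\theta),\ y\in F_S(\eta).
\]
Hence $\langle\theta-\eta,\cdot\rangle$ is constant on
$F_S(\theta)\cap F_S(\eta)$, and this set lies in a hyperplane.
\end{proof}

\begin{lem}\label{lem:generic}
The vectors $u_1,\dots,u_m$ can be chosen so that
$\dim F_S(\theta)=\sum_{i\in S}\dim F_i(\theta)$ for all $S$ and $\theta$.
\end{lem}

\begin{proof}
Consider a tuple of faces $(G_1,\dots,G_m)$ of $P_1,\dots,P_m$ whose
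direction spaces do not form a direct sum. Fix vectors $v_i$ parallel to
$G_i$, not all zero, with $\sum_iv_i=0$. There are finitely many such
tuples, so we may choose the $u_i$ with
$\sum_i\langle u_i,v_i\rangle\neq0$ for each of them. If one of these
tuples were equal to $(F_1(\theta),\dots,F_m(\theta))$, we would have
$\langle\theta-u_i,v_i\rangle=0$ for all $i$. Summing over $i$ gives a
contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:linear}]
Assume \eqref{eq:criterion}. By \eqref{eq:approximation}, we may suppose
that each $P_i=\conv A_i$ is a polytope. Its vertices then belong to
$A_i$. Choose the $u_i$ as in Lemma~\ref{lem:generic}, and put
\[
w_\theta=|F_{[m]}(\theta)|,\qquad
\Theta=\{\theta:w_\theta>0\},\qquad
T(\theta)=\{i:\dim F_i(\theta)>0\}.
\]
There are finitely many tuples of faces, so $\Theta$ is finite by
Lemma~\ref{lem:tiling}. By Lemma~\ref{lem:generic}, we have
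$\sum_i\dim F_i(\theta)\leq d$, with equality exactly when
$\theta\in\Theta$. It follows that $1\leq\#T(\theta)\leq d$ on $\Theta$,
and that $F_S(\theta)$ has positive volume exactly when
$\theta\in\Theta$ and $S\supset T(\theta)$. In that case $F_S(\theta)$
is a translate of $F_{[m]}(\theta)$.

For $\theta\in\Theta$, define the density
\[
\delta_\theta(S)=\frac{|A_S\cap F_S(\theta)|}{w_\theta}\in[0,1].
\]
It vanishes unless $S\supset T(\theta)$. Only finitely many distinct
sets $F_S(\theta)$ occur, so those of volume zero may be discarded, and
Lemma~\ref{lem:tiling} gives
\begin{equation}\label{eq:decomposition}
|A_S|=\sum_{\theta\in\Theta}w_\theta\,\delta_\theta(S),
\qquad
|\conv A_S|=\sum_{\theta\in\Theta:\ T(\theta)\subset S}w_\theta.
\end{equation}

We claim that $\delta_\theta$ is nondecreasing. Let
$T(\theta)\subset S\subset R$. For $i\in R\setminus S$ the face
$F_i(\theta)$ is a vertex of $P_i$, and hence a point of $A_i$. The sum
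$z$ of these points satisfies $F_S(\theta)+z=F_R(\theta)$ and
$A_S+z\subset A_R$. Therefore
\[
(A_S\cap F_S(\theta))+z\subset A_R\cap F_R(\theta),
\]
which proves the claim.

Consequently, for $0<t<1$, the family
$\mathcal U_{\theta,t}=\{S:\delta_\theta(S)>t\}$ is an up-set whose
members contain $T(\theta)$. By \eqref{eq:decomposition}, the left side
of \eqref{eq:linear} equals
\[
\sum_{\theta\in\Theta}w_\theta\int_0^1
\Big(\sum_{S\in\mathcal U_{\theta,t}}a_S
+\sum_{S\supset T(\theta)}b_S\Big)\,dt,
\]
and every integrand is nonnegative by \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four-set}]
Take $(A_1,A_2,A_3)=(A,B,C)$. The nonzero coefficients are
$a_{\{1,2,3\}}=b_{\{1\}}=1$ and $a_{\{1,2\}}=a_{\{1,3\}}=-1$. A nonempty
up-set contains $\{1,2,3\}$, so \eqref{eq:criterion} holds if
$\mathcal U$ contains at most one of $\{1,2\}$ and $\{1,3\}$. If it
contains both, then $T=\{1\}$ and the left side of \eqref{eq:criterion}
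is $1-2+1=0$.
\end{proof}

\section{Necessity of the criterion and the Lyusternik region}
\label{sec:region}

To show that each condition in \eqref{eq:criterion} is needed, we
prescribe which subset sums have positive volume. We do so by the
classical device of restricting digits.

\begin{lem}\label{lem:digits}
Let $I$ be a nonempty finite set and let $\mathcal U$ be an up-set of
subsets of $I$ with $\emptyset\notin\mathcal U$. There are compact sets
$K_i\subset[0,1]^d$, $i\in I$, containing $0$, such that
$K_S\supset[0,1]^d$ for $S\in\mathcal U$ and $|K_S|=0$ for
$S\notin\mathcal U$.
\end{lem}

\begin{proof}
By taking Cartesian powers, it suffices to treat $d=1$. Put $b=\#I+1$.
Let $L_1,L_2,\dots$ list the subsets of $I$ outside $\mathcal U$, each
one infinitely often, and set
\[
K_i=\Big\{\sum_{n\geq1}\xi_nb^{-n}:\
\xi_n\in\{0,\dots,b-1\},\ \xi_n=0\text{ whenever }i\in L_n\Big\}.
\]
If $S\in\mathcal U$, then $S\setminus L_n\neq\emptyset$ for every $n$.
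The $n$th digit of any number in $[0,1]$ can thus be supplied by an
index in $S\setminus L_n$, and $K_S\supset[0,1]$.

If $S=L_n$, then $K_i\subset b^{1-n}\Z+[0,b^{-n}]$ for each $i\in S$, so
$K_S\subset b^{1-n}\Z+[0,(b-1)b^{-n}]$. Apart from countably many
points, no element of $K_S$ has $n$th digit $b-1$. For
$S\notin\mathcal U$ this holds for infinitely many $n$, and so $|K_S|=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:linear}]
Fix $T$ and $\mathcal U$ as in the theorem, and take $K_1,\dots,K_m$
from Lemma~\ref{lem:digits}. Partition the $d$ coordinates into nonempty
blocks indexed by $T$. For $i\in T$, let $G_i$ be the set of points of
$\{0,\dots,N\}^d$ supported on the $i$th block. For $i\notin T$, let
$G_i=\{0\}$. Put $A_i=G_i+K_i$.

Every $A_S$ lies in $[0,N+m]^d$. It contains $[0,N]^d$ if
$S\in\mathcal U$, and otherwise it is a finite union of null sets. Its
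convex hull contains $[0,N]^d$ if $S\supset T$, and otherwise has volume
at most $m(N+m)^{d-1}$. Dividing \eqref{eq:linear} by $N^d$ and letting
$N\to\infty$ gives \eqref{eq:criterion}.
\end{proof}

\begin{cor}\label{cor:cone}
For every $d\geq1$, the closed convex cone generated by $\Lambda_d(m)$
is the polyhedral cone generated by the indicator functions of the
up-sets whose members have a common element. In particular, it does not
depend on $d$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:linear} with $b_S=0$, the two closed convex cones
satisfy the same homogeneous linear inequalities.
\end{proof}

\begin{rem}\label{rem:path}
Each generator in Corollary~\ref{cor:cone} is fractionally
superadditive. We thus recover the theorem of \cite{BM24}, and with it
the bound $p_d\geq1$.

To check \eqref{eq:path}, note that an up-set with a common element
cannot contain both $\{1,2\}$ and $\{3,4\}$. If it contains $\{2,3\}$,
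it contains both triples in \eqref{eq:path}. Otherwise it contains at
most one of the three pairs, and with that pair one of the triples. On
the other hand,
\[
v(S)=\min\big\{\#(S\cap\{1,3\}),\ \#(S\cap\{2,4\})\big\}
\]
is fractionally superadditive, being a minimum of additive functions,
and for this function \eqref{eq:path} would read $2\geq3$.
\end{rem}

\begin{rem}
The polyhedral cone in Corollary~\ref{cor:cone} is known in game theory.
By a theorem of Sprumont \cite{Spr90}, it consists of the nonnegative
games with a population monotonic allocation scheme. Its dual is studied
in \cite{NR02}, and the function $v$ above is the standard glove game.
\end{rem}

\section{The exponent in the Bobkov--Madiman--Wang inequality}
\label{sec:exponent}

Since $|A_{[m]\setminus\{i\}}|\leq|A_{[m]}|$, inequality \eqref{eq:bmw}
becomes weaker as $p$ decreases. Two equal cubes show that $p_d\leq d$,
and $p_d\geq1$ by Remark~\ref{rem:path}. It is therefore enough to prove
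Theorem~\ref{thm:exponent} for large $d$.

\subsection{Absorbing many summands at once}

In this subsection all summands are finite nonempty subsets of $\Z^d$.

\begin{defn}
A finite nonempty set $Y$ absorbs $B$ at cost $s$ if
$\#(Y+B+Z)\leq e^s\,\#(Y+Z)$ for every finite $Z\subset\Z^d$.
\end{defn}

If $Y$ absorbs $B$ at cost $s$ and $Y'$ absorbs $B'$ at cost $s'$, then
$Y+Y'$ absorbs $B+B'$ at cost $s+s'$. Absorbing sets are provided by the
following two results.

\begin{thm}[Ruzsa \cite{Ruz89}, Petridis \cite{Pet12}]\label{thm:plunnecke}
\leavevmode
\begin{enumerate}
\item If $\#(U+B_j)\leq\alpha_j\#U$ for $j=1,\dots,n$, then some nonempty
$U'\subset U$ satisfies
$\#(U'+B_1+\dots+B_n)\leq\alpha_1\cdots\alpha_n\#U'$.
\item If $\#(U+B)\leq e^s\#U$, then some nonempty subset of $U$ absorbs
$B$ at cost $s$.
\end{enumerate}
\end{thm}

We will want to absorb a sum of arbitrarily many sets by a subset of
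$gX$, for a given set $X$ and with $g$ as small as possible. Using a
separate absorbing set for each summand would make $g$ depend on their
number. The next two lemmas avoid this. The first merges summands whose
total cost is small, by an uncrossing argument in the spirit of
\cite{Pet12}.

\begin{lem}\label{lem:small}
Let $J$ be a finite index set. Suppose that $0\in D_i$,
$U_i+D_i\subset X$ and $\#U_i\geq(1-\kappa_i)\#X$ for $i\in J$, where
$\lambda=\sum_{i\in J}\kappa_i\leq1/8$. Then $J$ can be split into two
possibly empty parts so that, for each part $S$, some $U\subset X$
satisfies
\[
\#U\geq\tfrac12\#X,\qquad \#(U+D_S)\leq e^{9\lambda}\#U.
\]
\end{lem}

\begin{proof}
For finite $W\subset\Z^d$, write $W\ominus D=\bigcap_{x\in D}(W-x)$ and
\[
\Phi(W)=\#W+\sum_{i\in J}\big(\#W-\#(W\ominus D_i)\big).
\]
Each term of the sum is nonnegative. The operation $W\mapsto W\ominus D$
preserves inclusions and intersections, so
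\[
\Phi(W\cap W')+\Phi(W\cup W')\leq\Phi(W)+\Phi(W').
\]
Let $Y$ minimize the integer-valued function $\Phi$ among the finite
supersets of $X$. Then $\Phi(W\cup Y)\geq\Phi(Y)$, and hence
$\Phi(W\cap Y)\leq\Phi(W)$, for every finite $W$. Since $\Phi$ is
translation invariant, the same holds with any translate of $Y$ in place
of $Y$. Intersecting translates one at a time, and using
$U_i\subset X\ominus D_i$, we obtain
\begin{equation}\label{eq:erosion}
\Phi(Y\ominus D_S)\leq\Phi(Y)\leq\Phi(X)\leq(1+\lambda)\#X
\qquad(S\subset J).
\end{equation}
In particular, $\#Y\leq(1+\lambda)\#X$.

Put $u(S)=(1+\lambda)\#X-\#(Y\ominus D_S)$. Then $u\geq0$ and
$u(\emptyset)\leq\lambda\#X$. For $i\notin S$ we have
$(Y\ominus D_S)\ominus D_i=Y\ominus D_{S\cup\{i\}}$, so
\eqref{eq:erosion} gives
\[
\sum_{i\in J\setminus S}\big(u(S\cup\{i\})-u(S)\big)\leq u(S).
\]
Let $S$ contain each index independently with probability $t$, and put
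$\varphi(t)=\mathbb E\,u(S)$. Taking expectations gives
$(1-t)\varphi'(t)\leq\varphi(t)$. Thus $(1-t)\varphi(t)$ is
nonincreasing, and $\varphi(1/2)\leq2\lambda\#X$. Hence there is a set
$S$ with $u(S)+u(J\setminus S)\leq4\lambda\#X$.

For the part $S$, take $U=X\cap(Y\ominus D_S)$. Then
\[
\#(X\setminus U)\leq\#Y-\#(Y\ominus D_S)\leq u(S)\leq4\lambda\#X,
\]
and $U+D_S\subset Y$. The same argument applies to $J\setminus S$.
Finally, $1-4\lambda\geq1/2$ and
$(1+\lambda)/(1-4\lambda)\leq e^{9\lambda}$.
\end{proof}

The second lemma uses convolution to replace many dense subsets of $X$
by a single set.

\begin{lem}\label{lem:convolution}
Let $L\geq1$ and $n\geq1$. Suppose that $U_j\subset X$,
$\#U_j\geq\#X/L$ and $\#(U_j+B_j)\leq e^{s_j}\#U_j$ for $j=1,\dots,n$.
Put $k=\lceil L\log(2n)\rceil$. Then some subset of $kX$ absorbs
$B_1+\dots+B_n$ at cost $n\log2+\sum_js_j$.
\end{lem}

\begin{proof}
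Write $\|\cdot\|$ for the $\ell^1$ norm on $\Z^d$. Let
$f=\mathbf 1_X/\#X$ and $f_j=\mathbf 1_{U_j}/\#X$, and define
\[
\psi_j=f^{*k}-(f-f_j)^{*k}=f_j*h_j,
\qquad
h_j=\sum_{l=0}^{k-1}f^{*l}*(f-f_j)^{*(k-1-l)}\geq0.
\]
Then $0\leq\psi_j\leq f^{*k}$ and
$\|f^{*k}-\psi_j\|\leq(1-1/L)^k\leq1/(2n)$. Thus $\psi=\min_j\psi_j$ is
supported in $kX$ and satisfies $\|\psi\|\geq1/2$.

For $h\geq0$, set $h^B(x)=\max_{y\in B}h(x-y)$. We have
$\psi^{B_j}\leq(f_j*h_j)^{B_j}\leq f_j^{B_j}*h_j$, and so
\[
\|\psi^{B_j}\|\leq e^{s_j}\|f_j\|\,\|h_j\|=e^{s_j}\|\psi_j\|\leq e^{s_j}.
\]
It follows that $\sum_je^{-s_j}\|\psi^{B_j}\|\leq2n\|\psi\|$. Since
$\{\psi^B>t\}=\{\psi>t\}+B$, integration over $t>0$ shows that some
nonempty level set $U=\{\psi>t\}$ satisfies
\[
\sum_{j=1}^ne^{-s_j}\#(U+B_j)\leq2n\,\#U.
\]
By the arithmetic--geometric mean inequality, the product of the $n$
ratios $\#(U+B_j)/\#U$ is at most $2^n\exp(\sum_js_j)$. Now apply both
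parts of Theorem~\ref{thm:plunnecke}.
\end{proof}

Together, the two lemmas give a bound that depends only on the total
cost.

\begin{lem}\label{lem:absorb}
Let $J$ be a finite index set. Suppose that $0\in D_i$, $U_i+D_i=X$ and
$\#U_i=e^{-\kappa_i}\#X$ for $i\in J$, and put
$\sigma=\sum_{i\in J}\kappa_i$. For every $L\geq2$, there is a positive
integer
\[
g\leq\frac{\sigma}{\log L}+L\log(96\sigma+1)+2
\]
such that some subset of $gX$ absorbs $D_J$ at cost $52\sigma$.
\end{lem}

\begin{proof}
Note that $U_i\subset X$ and $e^{-\kappa_i}\geq1-\kappa_i$. If
$\sigma\leq1/8$, Lemma~\ref{lem:small} and Theorem~\ref{thm:plunnecke}
give a subset of $2X$ that absorbs $D_J$ at cost $18\sigma$.

Suppose that $\sigma>1/8$. Call $i$ large if $\kappa_i>\log L$, small if
$\kappa_i\leq1/16$, and medium otherwise. There are at most
$\sigma/\log L$ large indices. For each of them,
Theorem~\ref{thm:plunnecke} gives a subset of $X$ that absorbs $D_i$ at
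cost $\kappa_i$.

Divide the small indices greedily into groups in which the $\kappa_i$
have sum at most $1/8$, and sum greater than $1/16$ in all but at most
one group. The number of groups plus the number of medium indices is at
most $16\sigma+1\leq24\sigma$. Split each group by Lemma~\ref{lem:small}.
The resulting pairs $(U,D_S)$, together with the pairs $(U_i,D_i)$ for
medium $i$, form $n\leq48\sigma$ pairs satisfying the hypotheses of
Lemma~\ref{lem:convolution}. Their costs $s_j$ have sum at most
$18\sum_{i\text{ not large}}\kappa_i$. If $n\geq1$, apply that lemma,
noting that $k\leq L\log(96\sigma)+1$.

The sum of all the absorbing sets obtained lies in $gX$, with $g$ as
stated. It absorbs $D_J$ at cost at most
$18\sigma+48\sigma\log2\leq52\sigma$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exponent}]
We prove \eqref{eq:bmw} for $p=\frac1{50}\sqrt{d\log d}$ and all $d$
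larger than an absolute constant.

\emph{Discretization.} By \eqref{eq:approximation}, scaling and
translation, we may assume that $A_i=E_i+[0,1]^d$, where
$E_i\subset\Z^d$ is finite and contains $0$. Put $Q=\{0,1\}^d$ and
\[
D_i=E_i+Q,\qquad X=E_{[m]}+(m-1)Q,\qquad
U_i=E_{[m]\setminus\{i\}}+(m-2)Q.
\]
Then $|A_{[m]}|=\#X$, $|A_{[m]\setminus\{i\}}|=\#U_i$ and $U_i+D_i=X$.
Let $\kappa_i=\log(\#X/\#U_i)$, and label the sets so that $\kappa_1$ is
the largest of these numbers. Set $\sigma=\kappa_2+\dots+\kappa_m$ and
$B=D_2+\dots+D_m$. Observe that
\begin{equation}\label{eq:inclusions}
U_1+Q=B,\qquad X\subset D_1+B.
\end{equation}

Suppose that \eqref{eq:bmw} fails, that is,
$\sum_{i\geq2}(1-e^{-\kappa_i/p})<e^{-\kappa_1/p}$. For $i\geq2$ we then
have $1-e^{-\kappa_i/p}<e^{-\kappa_i/p}$. Hence $\kappa_i/p<\log2$, and
so $1-e^{-\kappa_i/p}\geq\kappa_i/(2p)$. Summing gives
\begin{equation}\label{eq:failure}
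\sigma<2p\,e^{-\kappa_1/p}\leq2p.
\end{equation}

\emph{Choice of absorbing sets.} Apply Lemma~\ref{lem:absorb} with
$J=\{2,\dots,m\}$ and $L=d^{1/4}$. It gives a set $Y\subset gX$ that
absorbs $B$ at cost $52\sigma$, where
\[
g+1\leq\frac{8p}{\log d}+d^{1/4}\log(192p+1)+3
=\Big(\frac8{2500}+o(1)\Big)\frac dp.
\]
The error term depends only on $d$. Thus, for large $d$,
\begin{equation}\label{eq:g}
g+1\leq\frac d{208p}.
\end{equation}
By Theorem~\ref{thm:plunnecke}, some $V\subset U_1$ absorbs $D_1$ at
cost $\kappa_1$. Put $Z=V+Y$ and $W=V+gB$. By \eqref{eq:inclusions}, we
have $Z\subset V+gB+gD_1$ and $W+Q\subset(g+1)B$. Repeated absorption
therefore gives
\[
\#Z\leq e^{g\kappa_1}\#W,
\qquad
\#(Z+W+Q)\leq e^{52(g+1)\sigma}\#Z.
\]

\emph{Comparison with Brunn--Minkowski.} The Brunn--Minkowski inequality
for $Z+[0,1]^d$ and $W+[0,1]^d$ reads
\[
\big(\#(Z+W+Q)\big)^{1/d}\geq(\#Z)^{1/d}+(\#W)^{1/d}.
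\]
Hence $e^{52(g+1)\sigma/d}\geq1+e^{-g\kappa_1/d}$. Using
$\log(1+x)\geq x/2$ on $[0,1]$, and then \eqref{eq:g}, we find
\[
\sigma\geq\frac d{104(g+1)}\,e^{-g\kappa_1/d}\geq2p\,e^{-\kappa_1/p}.
\]
This contradicts \eqref{eq:failure}.
\end{proof}

\subsection{The upper bound}

In the example below, the $m$ leave-one-out sums contain boxes of equal
volume but very different shapes. Adding the missing summand enlarges
such a box appreciably in only $O(d/m^2)$ coordinates at a time, and
Lemma~\ref{lem:digits} makes the rest of the full sum a null set.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exponent}]
Let $2\leq m\leq d$, and write $d=am+r$ with $0\leq r<m$. We index the
summands by $\Z/m\Z$ and first work in $\R^{am}$, with coordinates
labeled $(j,s)$ for $j\in\Z/m\Z$ and $1\leq s\leq a$. Let
$t_s\in\{1,\dots,m-1\}$ be congruent to $s$ modulo $m-1$. Call $j$ and
$j+t_s$ the owners of the coordinate $(j,s)$. Every index owns exactly
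$2a$ coordinates, and two distinct indices jointly own at most
$q=2\lceil a/(m-1)\rceil$ coordinates.

Fix a large integer $N$. For $i\neq j$, let $G_{ij}\subset\Z^{am}$ be
the product set whose factor in a given coordinate is
\[
\begin{cases}
\{0,\dots,N^2\}&\text{if the owners are $i$ and $j$},\\
\{0,\dots,N\}&\text{if $j$ is an owner and $i$ is not},\\
\{0\}&\text{if $j$ is not an owner}.
\end{cases}
\]
Apply Lemma~\ref{lem:digits} in $\R^{am}$ to $I=\{(i,j):i\neq j\}$ and
the up-set generated by the $m$ sets $\{(i,j):j\neq i\}$, one for each
$i$. With the resulting sets $K_{ij}$, define
\[
A_j=\bigcup_{i\neq j}(G_{ij}+K_{ij}).
\]

The lattice box $H_i=\sum_{j\neq i}G_{ij}$ has side length $N^2$ in the
coordinates owned by $i$ and side length $2N$ in the others. Its
cardinality
\[
h=(N^2+1)^{2a}(2N+1)^{am-2a}
\]
does not depend on $i$. Since $\sum_{j\neq i}A_j\supset H_i+[0,1]^{am}$,
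every leave-one-out sum has volume at least $h$.

The full sum is the union of the sets
$\sum_j(G_{\pi(j)j}+K_{\pi(j)j})$, over all maps
$\pi\colon\Z/m\Z\to\Z/m\Z$ without fixed points. Such a set is null
unless there is an $i$ with $\pi(j)=i$ for all $j\neq i$. This leaves at
most $m^2$ maps, each specified by $i$ and $k=\pi(i)$. The corresponding
set is contained in
\[
H_i+G_{ki}+[0,m]^{am}.
\]
Adding $G_{ki}$ to $H_i$ doubles at most $q$ side lengths, changes the
other sides of length $N^2$ to $N^2+N$, and leaves the sides of length
$2N$ unchanged. Hence the full sum has volume at most
$m^2(2^q+o(1))h$ as $N\to\infty$.

To pass to $\R^d$, replace $A_j$ by $A_j\times[0,1]^r$. This multiplies
the ratio of the full volume to each leave-one-out volume by
$(m/(m-1))^r\leq e$. If \eqref{eq:bmw} holds with a given $p$ for all of
these sets, then letting $N\to\infty$ gives
\[
(e\,m^22^q)^{1/p}\geq\frac m{m-1}\geq e^{1/m}.
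\]
Since $q\leq2+2d/(m(m-1))$, we conclude that
\[
p_d\leq m\big(1+2\log(2m)\big)+\frac{2d\log2}{m-1}.
\]
The choice $m=\lceil\sqrt{d/\log d}\,\rceil+1$ completes the proof.
\end{proof}

\begin{rem}
The conjecture in \cite{BMW11} is stated for all fractional partitions
of $[m]$. Our upper bound applies to that version as well, but we have
proved the lower bound only for the leave-one-out inequality
\eqref{eq:bmw}. Theorem~\ref{thm:exponent} also does not decide whether
$p_d=d$ in small dimensions such as $d=2$.
\end{rem}

\end{document}
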